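\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newcommand{\rem}{\smallskip\noindent\textit{Remark.} }

\newcommand{\OO}{\mathcal O}
\newcommand{\Zl}{\overline{\mathbb Z}_l}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathfrak K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\len}{length}

\title[The cohomology of Lubin--Tate spaces is torsion-free]
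{A short proof that the cohomology of Lubin--Tate spaces is torsion-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boyer's theorem that the $\Zl$-cohomology of the Lubin--Tate tower
has no torsion. It applies to every prime $l\neq p$, including $l=2$. We start from the known
$\Ql$-cohomology and argue by induction on the height, on the spectrum of Drinfeld's
deformation ring. The main point is that the Bernstein--Zelevinsky derivatives of the
cohomology are obtained from the cohomology in smaller height by taking invariants and
coinvariants under cyclic $l$-groups.
\end{abstract}

\maketitle

\section*{Introduction}

Building on the work of Harris and Taylor \cite{HT}, Boyer determined in \cite{B1} each
$\Ql$-cohomology group of the Lubin--Tate tower of a $p$-adic field. In \cite{B3} he proved that
the $\Zl$-cohomology has no torsion; the preprint states this for every prime $l\neq p$, and the
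published version for $l>2$. The purpose of this note is to give a short proof, valid for every
$l\neq p$; see Theorem \ref{main}.

The proof of \cite{B3}, the only one known to us, filters the perverse sheaf of vanishing cycles
of a Shimura variety. Its main difficulty is to decide which integral intermediate extension of
a Harris--Taylor local system occurs in each graded piece. We keep two of its ingredients, the
rational theorem of \cite{B1} and the theory of derivatives. We need no perverse sheaves, no
classification of modular representations, no modular Langlands or Jacquet--Langlands
correspondence, and no statement of \cite{B3}. Beyond the rational theorem, Shimura varieties
serve only as algebraic models of the deformation rings.

Write $H^*_d$ for the integral cohomology in height $d$ at a fixed level, and $\Delta_d$ for the
automorphism group of the formal module of height $d$. A representation $M$ of $\Delta_k$, for
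$k<d$, defines a local system on a stratum of height $k$ in the spectrum of the deformation ring
of height $d$. The Whittaker part of its cohomology lies in two consecutive degrees, and so gives
two representations $F^0(M)$ and $F^1(M)$ of $\Delta_d$. The proof rests on two facts.

\medskip
\noindent\textbf{Fact 1} --- \textit{(\S\S\ref{s-four}--\ref{s-blocks}) The Whittaker part $L_d$
of $H^*_d$ lies in the middle degree and is projective over $\Delta_d$. There is an exact sequence,
equivariant for $\Delta_d$ and for inertia,
$$0\to F^0(L_k)\to L_d\to L_d\to F^1(L_k)\to0.$$}

\noindent\textbf{Fact 2} --- \textit{(\S\ref{s-jacquet}) A class which vanishes on the stratum of
height $k$ vanishes in the corresponding Jacquet module. Thus the derivative of order $d-k$ of
$H^*_d$ is a subquotient of a module built from the $F^j(H^*_k)$.}
\medskip

Every block of $\Delta_k$ is Morita equivalent to the group ring of a cyclic $l$-group
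$\langle\gamma\rangle$. The two facts and a count of ranks show that $F^0$ and $F^1$ are the
kernel and the cokernel of an operator $\gamma^\nu-1$, where $\nu$ is a power of $l$. On an
arbitrary lattice such a cokernel has torsion. We therefore prove by induction the stronger
statement that these cokernels are torsion-free on $H^*_d$.

The representation theory we use is in Appendix A. Appendix B states the rational theorem and
draws its numerical consequences.

Several ideas come from earlier work. Restricting to a single component of the boundary, whose
complement is affine, is Boyer's device \cite{B2,B3}; it is behind Proposition \ref{amplitude}.
Working on the spectrum of the deformation ring with Gabber's theorems follows Strauch \cite{St}
and Mieda \cite{Mi}. For the supercuspidal part of the cohomology, Dat \cite{D2} proved results
more precise than Proposition \ref{blocks}. Finally, in depth zero the cohomology is that of a
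Coxeter Deligne--Lusztig variety. Bonnaf\'e and Rouquier \cite{BR} compute its Gelfand--Graev part
and reach the rest by Harish-Chandra restriction, and our plan is modelled on theirs.

\section{Geometric background}

Throughout, $l\neq p$ are primes, $\Lambda=\mathbb Z_l^{nr}$ and
$\FF=\Lambda/l=\overline{\mathbb F}_l$. Coefficients are in $\Lambda$ unless we say otherwise.
As usual, such cohomology is obtained from finite coefficients by an inverse limit and an
extension of scalars. Tate twists are ignored.

\subsection{Lubin--Tate spaces}\label{s-LT}

Let $K$ be a finite extension of $\mathbb Q_p$, with ring of integers $\OO$, uniformizer $\varpi$,
residue cardinality $q$, Weil group $W_K$ and inertia group $I$. Let $\breve K$ be the completed
maximal unramified extension and $\mathbf C$ the completion of its algebraic closure. Put
$G_d=GL_d(K)$ and $\KK_n=1+\varpi^nM_d(\OO)$; we write $\KK_n$ whatever the size of the matrices.

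Let $\mathbb X_d$ be the one-dimensional formal $\OO$-module of height $d$ over
$\overline{\mathbb F}_p$. Its automorphism group $\Delta_d$ is the unit group of the maximal order
of a division algebra $D_d$, of which we fix a uniformizer $\Pi$. For $n\geq1$ put
$E=(\OO/\varpi^n)^d$, with basis $e_1,\dots,e_d$. Let $R=R_{d,n}$ be the deformation ring of
$\mathbb X_d$ with Drinfeld level structure $\iota:E\to\GG[\varpi^n]$, and let $x_w\in R$ be the
coordinate of $\iota(w)$. By \cite[Prop.~4.3]{Dr}, $R$ is a complete regular local ring of
dimension $d$, finite over the ring $R_{d,0}$ without level structure. The $x_w$, for $w$ in any
basis of $E$, form a regular system of parameters. Put $X=\Spec R$, with closed point $o$, generic
fibre $X_\eta$ and geometric generic fibre $\bar\jmath:X_{\bar\eta}\to X$. Let $\MM_n$ be the
analytic generic fibre over $\mathbf C$.

The ring $R$ is a completed local ring of a scheme of finite type over $\OO_{\breve K}$, from which
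the universal $\varpi$-divisible module and its level structure are pulled back
\cite[III.4.1]{HT}. Berkovich's comparison theorem \cite[Thm.~3.1]{Be} and (G3) below therefore
show that pullback to $\MM_n$ identifies
$$H^i_d=H^i_{d,n}:=H^i(\MM_n,\Lambda)\quad\text{with}\quad H^i(X_{\bar\eta},\Lambda)=H^i(X,\Psi),
\qquad\Psi:=R\bar\jmath_*\Lambda.$$
These $\Lambda$-modules are finitely generated and vanish for $i\geq d$. They carry commuting
actions of $GL(E)$, $\Delta_d$ and $I$.

The limit $V^i_d=\varinjlim_nH^i_{d,n}$ is a smooth representation of
$\{g\in G_d:\det g\in\OO^\times\}$, and $(V^i_d)^{\KK_n}=H^i_{d,n}$. Here $g$ acts by pullback along
$t\mapsto t\circ g$, where $t$ is the trivialization of the Tate module. The full Lubin--Tate space
of level $n$ is a disjoint union, indexed by $\mathbb Z$, of copies of $\MM_n$. The quotient of the
full tower by $\varpi^{\mathbb Z}$ has cohomology
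$$\widetilde V^i_d=\bigoplus_{a\in\mathbb Z/d}\Pi^aV^i_d .$$
This is a representation of $G_d\times D_d^\times\times W_K$. A Frobenius element, like $\Pi$,
permutes the summands cyclically.

\begin{theo}\label{main}
For every prime $l\neq p$ and all $d$, $n$, $i$, the $\Lambda$-module $H^i_{d,n}$ is free.
Consequently the $\Zl$-cohomology of the Lubin--Tate tower of $K$ is torsion-free in every height
and every degree, at each level and in the limit.
\end{theo}

The second assertion follows from the first because $\Zl$ is flat over $\Lambda$.

\subsection{General theorems of Gabber}

We use the following results, for schemes on which $l$ is invertible.

\begin{itemize}
\item[(G1)] On an excellent scheme, direct images under open immersions preserve
constructibility. An affine open subscheme of an excellent strictly local scheme of dimension $r$
has $l$-cohomological dimension at most $r$ \cite[Exp.~XIII and XV]{ILO}.

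\item[(G2)] On a regular excellent strictly local scheme $Y$ of dimension $r$ with closed point
$o$, the functor $\mathbb D=R\mathcal Hom(-,\FF)$ is a duality of $D^b_c(Y,\FF)$, and
$H^i_o(Y,\mathcal K)$ is dual to $H^{2r-i}(Y,\mathbb D\mathcal K)$ \cite[Exp.~XVI and XVII]{ILO}.

\item[(G3)] Derived direct images of $l$-power torsion sheaves, under quasi-compact and
quasi-separated morphisms, commute with base change by a regular morphism of noetherian schemes
\cite[Cor.~7.1.6]{Fu}.

\item[(G4)] For a henselian pair $(B,\mathfrak p)$, a torsion sheaf on $\Spec B$ has the same
cohomology as its restriction to $\Spec B/\mathfrak p$ \cite{Ga}.
\end{itemize}

\subsection{Newton strata}

At each point of $X$ the kernel of $\iota$ is a direct summand of $E$, whose rank is the height of
the formal module at that point \cite[II.2.1]{HT}. For a direct summand $S$ of rank $k$, let $X_S$
be the closed subscheme defined by the $x_w$ with $w\in S$. It is regular and strictly local of
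dimension $d-k$. The locus where the kernel equals $S$ is the affine open subscheme
$$j_S:X_S^\circ=X_S[1/f_S]\hookrightarrow X_S,\qquad f_S=\prod_{w\notin S}x_w .$$

For $k\geq1$, the isomorphisms of $\mathbb X_k$ with the universal formal module form a pro-\'etale
$\Delta_k$-torsor over $X_S^\circ$, the Igusa torsor \cite[IV.1]{HT}. For $k=0$ we have
$X_S^\circ=X_\eta$; we then put $\Delta_0=I$ and use the torsor $X_{\bar\eta}$. A finitely
generated $\Lambda$-module $M$ with a smooth action of $\Delta_k$ thus defines a local system
$\LL_S(M)$ on $X_S^\circ$. It is equivariant under $\Delta_d$ and under the stabilizer of $S$ in
$GL(E)$.

The next lemma is a local form of \cite[IV.2.2]{HT}. We include the proof because we need the
action of $\Delta_d$.

\begin{lemm}\label{local}
Let $T\subset E$ be a direct summand of rank $h\geq1$, with a chosen basis.
\begin{itemize}
\item[(i)] The restriction of $\mathcal H^b\Psi$ to $X_T^\circ$ is $\LL_T(H^b_h)$. This is
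equivariant for $\Delta_d$, $I$ and the stabilizer of $T$, the last two acting also on $H^b_h$.
\item[(ii)] Let $g\in GL(E)$ be the identity on $T$ and on $E/T$, and let $S\subset T$. Then $g$
acts trivially on $X_T^\circ$ and on the restriction to $X_T^\circ$ of each $R^bj_{S*}\LL_S(M)$.
\end{itemize}
\end{lemm}

\begin{proof}
We may use torsion coefficients. Let $y$ be a geometric point of $X_T^\circ$ and let $R_y$ be the
completed strict henselization of $R$ at $y$. The map $R\to R_y$ is regular. Over $R_y$ the
universal formal module has special fibre of height $h$, and $\iota|_T$ is a Drinfeld level
structure on it \cite[II.2.1]{HT}. A point $\alpha$ of the Igusa torsor above $y$ makes this pair a
deformation of $\mathbb X_h$, with an enlarged residue field. It is classified by a local
homomorphism $c_\alpha:R_{h,n}\to R_y$.

Up to units, $c_\alpha$ sends a regular system of parameters to the $x_w$ with $w$ in the basis of
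$T$, and these are part of a regular system of parameters of $R_y$. So $c_\alpha$ is flat, and its
closed fibre is regular over the perfect field $\overline{\mathbb F}_p$. It is therefore formally
smooth, hence regular \cite{An}. Over $R_y$, the stratum $X_S^\circ$ and its torsor depend only on
the above pair. By (G3), the pullbacks to $R_y$ of $\Psi$ and of $Rj_{S*}\LL_S(M)$ are thus
canonically the pullbacks by $c_\alpha$ of their analogues in height $h$.

An element $g$ as in (ii) satisfies $\iota\circ g=\iota$ on $X_T$. So it acts trivially on $X_T$,
and acts on $R_y$. It does not change the pair, so $g\circ c_\alpha=c_\alpha$. This proves (ii).

Next, $c_\alpha$ maps the inverse image of $X_T$ to the closed point. Hence the specialization maps
of $\mathcal H^b\Psi|_{X_T^\circ}$ are bijective, this sheaf is locally constant, and each $\alpha$
identifies its stalk with $H^b_h$. These identifications are compatible with changing $\alpha$ by
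$\Delta_h$, and with transport of structure. Taking them at the generic point of the normal scheme
$X_T^\circ$ gives (i).
\end{proof}

\section{On Harris--Taylor local systems}

\subsection{The Whittaker part of their cohomology}

\begin{nota}\label{notation}
Fix a character $\psi_0:K\to\Lambda^\times$ which is trivial on $\varpi^n\OO$ but not on
$\varpi^{n-1}\OO$. On the upper triangular unipotent group $U_m\subset GL_m$ put
$\psi(u)=\psi_0(\sum_iu_{i,i+1})$. Let $\ee_m\in\Lambda[U_m(\OO/\varpi^n)]$ be the idempotent of
$\psi$.

From now on we write $d=m+k$ with $m\geq1$, and $E=E_m\oplus S$ with
$$E_m=\langle e_1,\dots,e_m\rangle,\qquad S=\langle e_{m+1},\dots,e_d\rangle .$$
The idempotents $\ee_m$ and $\ee_k$ act through $GL(E_m)$ and $GL(S)$ respectively.
\end{nota}

\begin{prop}\label{amplitude}
For every $k\geq0$ and every $M$, we have $\ee_mH^i(X_S^\circ,\LL_S(M))=0$ unless $i=m-1$ or $i=m$.
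\end{prop}

\begin{proof}
By d\'evissage we may assume that $M$ is an $\FF$-vector space. Vanishing for $i>m$ follows from
(G1). Put $Y=X_S$, $\LL=\LL_S(M)$ and $\mathcal K=Rj_{S*}\LL$. Let $Y_1\subset Y$ be the divisor
$x_{e_1}=0$. It is stable under $U_m(\OO/\varpi^n)$.

We first show that $\ee_m$ kills $H^*(Y_1\setminus o,\mathcal K)$. At a geometric point $y\neq o$ of
$Y_1$, the kernel of $\iota$ is $T'\oplus S$, where $T'$ is a proper direct summand of $E_m$
containing $e_1$. Choose $a<m$ such that, modulo $\varpi$, the summand $T'$ contains $e_1,\dots,e_a$
but not $e_{a+1}$. Choose a linear form $\lambda$ on $E_m/T'$ with
$\psi_0(\varpi^{n-1}\lambda(e_{a+1}))\neq1$. Then
$$u:w\longmapsto w+\varpi^{n-1}\lambda(w)e_a$$
lies in $U_m(\OO/\varpi^n)$, is the identity on $T'$ and on $E_m/T'$, and has $\psi(u)\neq1$. By
Lemma \ref{local}(ii), $u$ fixes $y$ and acts trivially on $\mathcal H^*(\mathcal K)_y$.

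Now push $\mathcal K|_{Y_1}$ forward along the finite invariant map $Y_1\to\Spec R_{d,0}$. Away from
the closed point, each stalk of the direct image is a sum of groups $\mathcal H^*(\mathcal K)_y$.
The idempotent $\ee_m$ kills each of them, since $\ee_mu=\psi(u)\ee_m$. This proves the claim.

The schemes $Y$ and $Y_1$ are strictly local with the same closed point, so we obtain
$$\ee_mH^i(X_S^\circ,\LL)=\ee_mH^i(Y_1,\mathcal K)=\ee_mH^i_o(Y_1,\mathcal K).$$
Factor $j_S$ as $X_S^\circ\xrightarrow{j_2}Y\setminus Y_1\xrightarrow{j_1}Y$. Since
$R\Gamma_o(Y,\mathcal K)=0$, we have $H^i_o(Y_1,\mathcal K)=H^{i+1}_o(Y,j_{1!}Rj_{2*}\LL)$. By (G2)
this group is dual to $H^{2m-i-1}(Y\setminus Y_1,j_{2!}\LL^\vee)$. As $Y\setminus Y_1$ is affine, it
vanishes for $i<m-1$ by (G1).
\end{proof}

\begin{defi}
For $1\leq k<d$ and $j=0,1$, put $F^j(M)=\ee_mH^{m-1+j}(X_S^\circ,\LL_S(M))$.
\end{defi}

These are finitely generated $\Lambda$-modules with an action of $\Delta_d$, which is automatically
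smooth (\S\ref{a-blocks}). By the proposition, $F^0$ is left exact and $F^1$ is right exact. We use
the same notation with coefficients in $\Ql$.

\subsection{Their Euler characteristic}

The following is an equivariant instance of a principle of Laumon \cite{La}.

\begin{lemm}\label{euler}
The group $\Delta_d\times\mathrm{Aut}_{\Delta_k}(M)$ has the same traces on $F^0(M)\otimes\Ql$ and
on $F^1(M)\otimes\Ql$.
\end{lemm}

\begin{proof}
The local system $\LL=\LL_S(M)$ comes from the algebraic model of \S\ref{s-LT}, and so does a
generator $f$ of the ideal $(f_S)$ on $X_S$. Let $\widetilde Y\to X_S^\circ$ be the
$\mathbb Z_l(1)$-torsor of $l$-power roots of $f$, and let $\tau$ generate $\mathbb Z_l(1)$. By
(G3), $H^i(\widetilde Y,\LL)$ is the part of a stalk of the nearby cycles of $\LL$ along $f$ which
is fixed by the prime-to-$l$ inertia. It is therefore finitely generated \cite[Thm.~3.2]{De}. We
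have the exact sequence
$$\cdots\to H^i(X_S^\circ,\LL)\to H^i(\widetilde Y,\LL)\xrightarrow{\ \tau-1\ }
H^i(\widetilde Y,\LL)\to H^{i+1}(X_S^\circ,\LL)\to\cdots.$$

An element $g$ of $\Delta_d\times GL(E_m)\times\mathrm{Aut}_{\Delta_k}(M)$ multiplies $f$ by a unit
on $X_S$. This unit has a compatible system of $l$-power roots, so $g$ lifts to an automorphism of
$(\widetilde Y,\LL)$ commuting with $\tau$. The exact sequence shows that the alternating trace of
$g$ on $H^*(X_S^\circ,\LL)\otimes\Ql$ is zero. Now average over $U_m(\OO/\varpi^n)$ against $\psi$.
\end{proof}

\section{Vanishing cycles}

\subsection{A four-term exact sequence}\label{s-four}

Put $L_d=\ee_dH^{d-1}_d$. Projective $\Delta_d$-lattices are defined in \S\ref{a-blocks}.

\begin{prop}\label{four}
\begin{itemize}
\item[(i)] We have $\ee_dH^i_d=0$ for $i\neq d-1$, and $L_d$ is a projective $\Delta_d$-lattice.
\item[(ii)] For $1\leq k<d$ there is a $\Delta_d\times I$-equivariant exact sequence
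$$0\to F^0(L_k)\to P\to L_d\to F^1(L_k)\to0$$
in which $P$ is a projective $\Delta_d$-lattice.
\end{itemize}
\end{prop}

\begin{proof}
(i) Apply Proposition \ref{amplitude} with $k=0$ to the regular representations of the finite
quotients of $I$, and pass to the limit. This gives $\ee_dH^i(X_{\bar\eta},\FF)=0$ for $i<d-1$, and
hence for $i\neq d-1$. So $\ee_dH^i_d=0$ for $i\neq d-1$, the module $L_d$ is free over $\Lambda$,
and $L_d/l=\ee_dH^{d-1}(X_{\bar\eta},\FF)$.

Let $C\subset\mu_{q^d-1}\subset\Delta_d$ be the Sylow $l$-subgroup. An element $\zeta\neq1$ of $C$
acts on the Lie algebra of $\mathbb X_d$ by a scalar different from $1$. It therefore multiplies all
the $x_w$ by one such scalar, modulo the square of the maximal ideal. So the elements
$\zeta(x_w)-x_w$ generate the maximal ideal, and $C$ acts freely on $X\setminus o$.

It follows that the $C$-hypercohomology of $R\Gamma(X_\eta,\Psi/l)$ is the cohomology of a complex
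on $X_\eta/C$, and is bounded by (G1). Taking the $\ee_d$-part gives $H^a(C,L_d/l)=0$ for large $a$.
Hence $L_d/l$ is free over $\FF[C]$, and $L_d$ is projective.

(ii) Let $\Omega\subset X$ be the open set where $\iota$ is injective on $E_m$. It is affine, being
defined by inverting the $x_w$ with $0\neq w\in E_m$. It contains $X_\eta$ and is stable under
$\Delta_d\times U_d(\OO/\varpi^n)$. For each complement $S'$ of $E_m$ in $E$ we have
$X_{S'}\cap\Omega=X_{S'}^\circ$. So the disjoint union $Z$ of these strata is closed in $\Omega$.

The group $U_d(\OO/\varpi^n)$ permutes the complements transitively, and the stabilizer of $S$ is
$(U_m\times U_k)(\OO/\varpi^n)$. By Lemma \ref{local}(i) and part (i) in height $k$, we have
$\ee_k\Psi|_{X_S^\circ}=\LL_S(L_k)[1-k]$. Frobenius reciprocity therefore gives
$$\ee_dH^i(Z,\Psi)=\ee_m\ee_kH^i(X_S^\circ,\Psi)=
\begin{cases}F^0(L_k)&\text{if }i=d-2,\\F^1(L_k)&\text{if }i=d-1,\\0&\text{otherwise.}\end{cases}$$
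The same holds with coefficients in $\FF$.

For a complex $\mathcal K$ on $\Omega$, let $\mathcal K^\flat$ be the extension by zero of
$\mathcal K|_{\Omega\setminus Z}$. We have an exact sequence
\begin{equation}\label{e-les}
\cdots\to H^i(\Omega,\Psi^\flat)\to H^i_d\to H^i(Z,\Psi)\to H^{i+1}(\Omega,\Psi^\flat)\to\cdots.
\end{equation}
Its analogue over $\FF$ shows that $H^i(\Omega,\Psi^\flat/l)$ is finite-dimensional, and that its
$\ee_d$-part vanishes for $i<d-1$.

We claim that $H^i(\Omega,\Psi^\flat/l)=0$ for $i\geq d$. Let $t$ be the largest degree in which
this group is nonzero, and let $I'\subset I$ be an open subgroup acting trivially on it. Let $K'$ be
the corresponding extension of $\breve K$, and $j':X_{K'}\to\Omega$ the natural map. The group $I'$
has $l$-cohomological dimension $1$, and $H^1(I',\FF)\neq0$. So the Hochschild--Serre spectral
sequence gives
$$H^{t+1}\bigl(\Omega,(Rj'_*\FF)^\flat\bigr)\neq0 .$$
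On the other hand, (G1) for the strict localizations of $X$ shows that $R^bj'_*\FF$ is supported on
a closed subset of $X$ of dimension at most $d-b$. Applying (G1) to that subset gives
$H^a(\Omega,(R^bj'_*\FF)^\flat)=0$ for $a+b>d$. Thus $t+1\leq d$, as claimed.

Hence $\ee_dH^*(\Omega,\Psi^\flat)$ is a free $\Lambda$-module $P$ placed in degree $d-1$. It is
projective by the argument used in (i), since $C$ acts freely on $\Omega$. The required sequence is
the $\ee_d$-part of \eqref{e-les}.
\end{proof}

\subsection{Decomposition into blocks}\label{s-blocks}

We use the terminology of \S\ref{a-blocks}. By Corollary \ref{rational}(i),
\begin{equation}\label{e-L}
L_h\otimes\Ql=\bigoplus_{\sigma\in\Sigma_h}\rho_h(\sigma)\otimes\sigma .
\end{equation}
Here $\Sigma_h$ is a finite set of smooth irreducible representations of $I$, and the
$\rho_h(\sigma)$ are pairwise non-isomorphic irreducible representations of $\Delta_h$.

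Fix a finite quotient $\bar I$ through which $I$ acts on $L_1,\dots,L_d$. Each block $\beta$ of
$\Lambda[\bar I]$ is a matrix algebra over the group ring of a cyclic $l$-group
$\langle\gamma\rangle$. The irreducible $\Ql$-representations in $\beta$ are distinguished by the
eigenvalue of the central element $\gamma$.

\begin{prop}\label{blocks}
Let $L$ be a projective $\Delta_h$-lattice with a commuting action of $I$, having the same traces
as $L_h$. Let $\beta$ be a block with $\beta L_h\neq0$. Then $\beta L=bL$ for a single block $b$ of
$\Delta_h$, and $\gamma$ acts on it as a generator of the centre of $b$. This identifies the centre
with
$$A_h=\Lambda[\gamma]/(\gamma^{\nu_h}-1)$$
for an admissible $\nu_h$. Under the Morita equivalences of $b$ and $\beta$, the module $\beta L$
is free of rank one over $A_h$. Moreover $L\simeq L_h$ as $\Delta_h\times I$-modules.
\end{prop}

\begin{proof}
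The group $\Delta_h$ acts semisimply on $L\otimes\Ql$, and the $\rho_h(\sigma)$ are distinct. So
$L\otimes\Ql$ is given by \eqref{e-L}, and $I$ acts through $\bar I$.

Let $b$ be a block of $\Delta_h$ with $bL\neq0$, and write its centre as
$A=\Lambda[x]/(x^\nu-1)$, with $\nu$ admissible. Apply to $bL$ the Morita equivalences of $b$ and of
all the blocks of $\bar I$. The result is a projective module over the local ring $A$. It is
multiplicity-free over $\Ql$ by \eqref{e-L}, so it is free of rank one. In particular it is
indecomposable, so it lies in a single block of $\bar I$, whose element $\gamma$ acts on it by some
$u\in A$.

The values of $u$ under the $\nu$ characters of $A$ are distinct, because distinct $\rho_h(\sigma)$
go with distinct $\sigma$. They are $l$-power roots of unity in $\Lambda[\mu_\nu]$. As $\nu$ is
admissible, they are exactly the elements of $\mu_\nu$. Thus $x\mapsto u$ defines an endomorphism of
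$A$ which permutes the factors of $A\otimes\Ql$. It has finite order, so it is an automorphism, and
$u$ is a generator.

One of the values of $u$ is $1$, and each $\sigma$ occurs once in \eqref{e-L}. So two blocks $b$
cannot give the same block of $\bar I$. Finally $u$ is determined by \eqref{e-L}, which shows that
$L\simeq L_h$.
\end{proof}

We put $A_h=0$ if $\beta L_h=0$. From now on we identify $\Delta_h$-modules in the block $b$ with
$A_h$-modules.

\rem By Lemma \ref{euler}, the proposition applies to the lattice $P$ of Proposition \ref{four}.
Hence $P\simeq L_d$, which completes the proof of Fact 1.

\subsection{Jacquet modules}\label{s-jacquet}

Let $N\subset G_d$ be the unipotent radical of the stabilizer of $Ke_{m+1}+\dots+Ke_d$, with Levi
subgroup $G_m\times G_k$. For a smooth representation $V$ put
$$\Phi_m(V)=\ee_m\,(V_N)^{\KK_n\cap(G_m\times G_k)} .$$
This exact functor is the derivative of order $m$, seen at level $n$. For $m=d$ it is
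$\ee_dV^{\KK_n}$. In the rest of this subsection $1\leq k<d$, and
$$z=\mathrm{diag}(\varpi^{-k}1_m,\ \varpi^m1_k).$$
This element has determinant $1$ and contracts $N$. The proof below shows that it pushes the
generic fibre towards $X_S^\circ$. The same mechanism underlies the theory of the canonical
subgroup \cite{Ka}.

\begin{prop}\label{contract}
Take coefficients in $\Lambda/l^r$. If $c\in H^i_d=H^i(X,\Psi)$ restricts to zero in
$H^i(X_S^\circ,\Psi)$, then its image in $(V^i_d)_N$ is zero.
\end{prop}

\begin{proof}
Let $v$ be the valuation of $\mathbf C$ with $v(\varpi)=1$. The affinoids
$\{v(x_w)\geq\epsilon\text{ for all }w\}$, for rational $\epsilon>0$, exhaust $\MM_n$. Their
cohomology has finite length \cite[Prop.~6.1.1]{Hu}, so $H^i_d$ is the inverse limit of their
$H^i$. Since $H^i_d$ has finite length, it injects into $H^i(\mathcal A)$ for one of these
affinoids $\mathcal A$. Fix it, together with its $\epsilon$.

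For $a\geq1$ put $b=da$, and let $\mathcal A_a\subset\MM_{n+b}$ be the inverse image of
$\mathcal A$. The map $t\mapsto t\circ z^a$ sends $\mathcal A_a$ to $\MM_n$ and induces
$\phi_a:R\to\OO(\mathcal A_a)$. We will show that $z^ac$ vanishes on $\mathcal A_a$ for large $a$.

\smallskip
\emph{(a) An estimate.} Put $\theta=|\varpi|^\epsilon<1$. We claim that, for the supremum norm,
\begin{equation}\label{e-est}
\|\phi_a(x_w)\|\leq\theta\quad(w\in S),\qquad\lim_{a\to\infty}\|\phi_a(f_S)^{-1}\|=1 .
\end{equation}
Let $\GG$ be the formal module at a $\mathbf C$-point of $\mathcal A$. Let $y_1,y_2,\dots$ be
torsion points with $y_1$ of order $\varpi$ and $[\varpi]y_j=y_{j-1}$. Then $v(y_1)\leq1$. The
coefficients of $[\varpi]$ in degree less than $q^d$ have valuation at least $\epsilon$, so
$$v(y_{j-1})\geq\min\bigl(v(y_j)+\epsilon,\ q^dv(y_j)\bigr).$$
Each step thus divides the valuation by at least $q^d$, or lowers it by at least $\epsilon$. The
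second case occurs at most $1/\epsilon$ times. So every point of exact order $\varpi^j$, $j\geq1$,
has valuation at most $\kappa q^{-dj}$, where $\kappa=q^{d+d/\epsilon}$.

Let $t$ trivialize the Tate module of $\GG$. The point $t\circ z^a$ is the quotient $\GG/H$, where
$H$ is generated by $\varpi^{-b}t(e_1),\dots,\varpi^{-b}t(e_m)$ and has order $q^{bm}$. Its level
structure sends $w=w'+w''$ to the image of $y_w=\varpi^{-n-b}t(w')+\varpi^{-n}t(w'')$, where $w'$
and $w''$ denote lifts of the components in $E_m$ and $S$. The coordinate of this image has
valuation
$$\sum_{h\in H}v(y_w+_\GG h).$$
If $w\in S$, this is at least $v(y_w)\geq\epsilon$. If $w\notin S$, each $y_w+_\GG h$ has order
greater than $\varpi^b$, so the sum is at most $\kappa q^{bm-bd}=\kappa q^{-bk}$. This proves
\eqref{e-est}.

\smallskip
\emph{(b) Lifting to an \'etale neighbourhood.} Put $R'=R[1/f_S]$, and let $\mathfrak p\subset R$ be
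the ideal of $X_S$. Apply (G4) to the henselization of $(R',\mathfrak pR')$. It gives an \'etale
$R'$-algebra $B$, with $B/\mathfrak pB=R'/\mathfrak pR'$, such that $c$ vanishes on
$(\Spec B)_{\bar\eta}$.

Write $B=R'[Y_1,\dots,Y_s]/(Q_1,\dots,Q_s)$ with invertible Jacobian. After translating the
variables, the map $B\to R'/\mathfrak pR'$ is $Y\mapsto0$. Choose a matrix $\Theta$ over $R'$
inverse to $Q'(0)$ modulo $\mathfrak p$. For some $e$, the polynomial map $Y\mapsto Y-\Theta Q(Y)$
has all its coefficients in $f_S^{-e}R$, and its constant and linear coefficients in
$f_S^{-e}\mathfrak p$.

By \eqref{e-est}, for large $a$ their images under $\phi_a$ have norms at most $\theta^{-1/4}$ and
$\theta^{3/4}$ respectively. The map is then a contraction of the ball $\|Y\|\leq\theta^{1/2}$ in
$\OO(\mathcal A_a)^s$. Also $\phi_a(\Theta)$ is invertible, since $\phi_a(\Theta Q'(0))$ is close to
$1$. So the fixed point is a zero of $Q$, and $\phi_a$ extends to $B$. Hence $z^ac$ vanishes on
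$\mathcal A_a$.

\smallskip
\emph{(c) Averaging.} Let $c'\in H^i_d$ be the average of $z^ac$ over $\KK_n$. It vanishes on the
$\KK_n$-stable affinoid $\mathcal A_a$. It then vanishes on $\mathcal A$, because the covering has
$p$-power degree. So $c'=0$. The vector $z^ac$ is fixed by the intersection of $\KK_n$ with the
parabolic subgroup opposite to $N$, so $c'$ is also its average over $\KK_n\cap N$. Therefore
$z^ac$ is zero in the Jacquet module, and so is $c$.
\end{proof}

We return to coefficients in $\Lambda$. Put $J^i=\Phi_m(V^i_d)$ and $B^i=\ee_mH^i(X_S^\circ,\Psi)$.
We have $\Delta_d$-equivariant maps
$$J^i\xleftarrow{\ \pr\ }\ee_mH^i_d\xrightarrow{\ \res\ }B^i .$$

\begin{coro}\label{subquotient}
The map $\pr$ is surjective, and its kernel contains that of $\res$.
\end{coro}

\begin{proof}
Surjectivity is Jacquet's lemma; we check that it holds over $\Lambda$. Let $J$ be the module of
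$\KK_n\cap(G_m\times G_k)$-invariants of $(V^i_d)_N$, and let $J_0\subset J$ be the image of
$H^i_d$. Averaging over $\KK_n\cap N$ shows that $zJ_0\subset J_0$, and that each element of $J$ is
sent into $J_0$ by a power of $z$. On the finitely generated module $J_0$, the operator $z$ is
injective, hence bijective on the torsion. Its eigenvalues on $J_0\otimes\Ql$ are units by Corollary
\ref{rational}(iii). So $zJ_0=J_0$, and $J=J_0$.

The module $V^i_d/l^r$ embeds in the cohomology with coefficients in $\Lambda/l^r$, and $\Phi_m$ is
exact. So if $\res(c)=0$, Proposition \ref{contract} gives $\pr(c)\in\bigcap_rl^rJ^i=0$.
\end{proof}

\subsection{Proof of the main theorem}

Let $1\leq k<d$. By Lemma \ref{local}(i) and Proposition \ref{amplitude}, the hypercohomology
spectral sequence computing $B^i$ has two adjacent columns. It gives exact sequences of
$\Delta_d$-modules
\begin{equation}\label{e-B}
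0\to F^1(H^{i-m}_k)\to B^i\to F^0(H^{i-m+1}_k)\to0 .
\end{equation}

\begin{prop}\label{F}
\begin{itemize}
\item[(i)] The modules $J^i$ and $B^i$ have the same rank.
\item[(ii)] Fix a block $\beta$ with $A_k\neq0$, and let $M$ be an $A_k$-lattice. If $A_d=0$, then
$F^0(M)=F^1(M)=0$. Otherwise put $\nu=\min(\nu_k,\nu_d)$. Then, as $A_d$-modules,
$$F^0(M)\simeq\ker(\gamma^\nu-1:M\to M),\qquad F^1(M)\simeq M/(\gamma^\nu-1)M .$$
\end{itemize}
\end{prop}

\begin{proof}
Identify $P$ with $L_d$. Then $F^0(L_k)$ and $F^1(L_k)$ are the kernel and cokernel of an
equivariant endomorphism $\varphi$ of $L_d$. It acts by a scalar on each summand of \eqref{e-L}.
Let $\Sigma'\subset\Sigma_d$ be the set where this scalar is zero. For $j=0,1$ we get
$$\bigoplus_{\sigma\in\Sigma_k}F^j(\rho_k(\sigma))\otimes\sigma\simeq
\bigoplus_{\sigma\in\Sigma'}\rho_d(\sigma)\otimes\sigma .$$
So $\Sigma'\subset\Sigma_k\cap\Sigma_d$, and $F^j(\rho_k(\sigma))$ is $\rho_d(\sigma)$ for
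$\sigma\in\Sigma'$ and zero otherwise.

Let $\mu(\sigma)>0$ be the multiplicity of $\rho_k(\sigma)$ in $\bigoplus_bH^b_k\otimes\Ql$. By
Corollary \ref{rational}(i), no other representation of $\Delta_k$ occurs there. Take lengths over
$\Ql[\Delta_d]$. Corollary \ref{rational}(ii), Corollary \ref{subquotient} and \eqref{e-B} give, in
this order,
$$2\sum_{\sigma\in\Sigma_k\cap\Sigma_d}\mu(\sigma)=\sum_i\len(J^i\otimes\Ql)
\leq\sum_i\len(B^i\otimes\Ql)=2\sum_{\sigma\in\Sigma'}\mu(\sigma).$$
Hence $\Sigma'=\Sigma_k\cap\Sigma_d$, and equality holds. As $J^i$ is a subquotient of $B^i$, this
proves (i).

For (ii), take the $\beta$-part of the four-term sequence. It shows that $F^0(A_k)$ and $F^1(A_k)$
are the kernel and cokernel of multiplication by an element $\varphi\in A_d$. Because the sequence
is $I$-equivariant, the action of $\gamma\in A_k$ on them by functoriality agrees with that of
$\gamma\in A_d$.

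Suppose $A_d\neq0$. The cokernel $A_d/\varphi$ is killed by $\gamma^{\nu_k}-1$ and by
$\gamma^{\nu_d}-1$, so $\gamma^\nu-1\in(\varphi)$. Conversely, the equality
$\Sigma'=\Sigma_k\cap\Sigma_d$ shows that $\varphi$ vanishes at every $\nu$-th root of unity, so
$\varphi\in(\gamma^\nu-1)$. Thus $F^0(A_k)$ and $F^1(A_k)$ are both isomorphic, as bimodules, to
$\Lambda[\gamma]/(\gamma^\nu-1)$. If $A_d=0$ they are both zero.

This proves (ii), functorially, for free $A_k$-modules. Any lattice $M$ is the cokernel of a map
between free modules. It is also the kernel of such a map, as one sees by dualizing a presentation
of $\mathrm{Hom}_\Lambda(M,\Lambda)$. We conclude because $F^1$ is right exact and $F^0$ is left
exact.
\end{proof}

A $\Delta_d$-module is \emph{good} if, in each block, the cokernel of $\gamma^\nu-1$ is torsion-free
for every admissible $\nu$ (Definition \ref{d-good}). Good modules are torsion-free, so the
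following statement implies Theorem \ref{main}.

\begin{theo}
For all $d$, $n$ and $i$, the $\Delta_d$-module $H^i_{d,n}$ is good.
\end{theo}

\begin{proof}
We argue by induction on $d$, assuming the statement in all smaller heights. Let $1\leq k<d$. The
$H^b_k$ are good lattices, and by Corollary \ref{rational}(i) they involve only blocks which occur
in $L_k$. By Proposition \ref{F}(ii) and Lemma \ref{good}(ii), the $F^j(H^b_k)$ are good. So $B^i$
is good, by \eqref{e-B} and Lemma \ref{good}(i).

By Corollary \ref{subquotient}, $J^i$ is a quotient of a submodule of the lattice $B^i$. It has the
same rank as $B^i$, so it is isomorphic to that submodule. Thus $\Phi_m(V^i_d)$ is torsion-free for
$m<d$. It is torsion-free for $m=d$ by Proposition \ref{four}(i). This holds at every level, and it
passes to $\widetilde V^i_d=\bigoplus_a\Pi^aV^i_d$. By Lemma \ref{detect}, $\widetilde V^i_d$ is
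torsion-free for every $i$.

Now that there is no torsion in any degree, the analogues of $\ee_mH^i_d$, $J^i$ and $B^i$ with
coefficients in $\FF$ are their reductions modulo $l$. Proposition \ref{contract} with $r=1$ shows
that the rank of $\res$ modulo $l$ is at least $\dim J^i/l=\dim B^i/l$. So $\res$ is surjective, and
$J^i\simeq B^i$ is good. The module $\Phi_d(V^i_d)$ is good because it is projective.

Thus all the $\Phi_m(\widetilde V^i_d)$ are good. The exact functors $\Phi_m$ commute with taking the
cokernel of $\gamma^\nu-1$ on a block component of $\widetilde V^i_d$. By Lemma \ref{detect} these
cokernels are torsion-free. Hence $\widetilde V^i_d$ is good, and so is its direct summand
$H^i_{d,n}$.
\end{proof}

\appendix

\section{Background on representations}

\subsection{Whittaker models at finite level}

The next lemma is a variant of the approximation of Whittaker models by compact open subgroups, due
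to Howe and Rodier; see \cite{Ro}. We keep Notation \ref{notation}. The character $\psi$ extends to
$\mathfrak J=U_m(\OO)\KK_n$, trivially on $\KK_n$, and $\ee_mV^{\KK_n}$ is the
$(\mathfrak J,\psi)$-eigenspace of $V$.

\begin{lemm}\label{whittaker}
Let $V$ be a smooth representation of $G_m$ over $\Ql$ or $\FF$.
\begin{itemize}
\item[(i)] The map $\ee_mV^{\KK_n}\to V_{U_m(K),\psi}$ is injective.
\item[(ii)] If a Whittaker functional is nonzero on $G_mV^{\KK_n}$, then $\ee_mV^{\KK_n}\neq0$.
\end{itemize}
In particular, let $V$ be irreducible over $\Ql$ with $V^{\KK_n}\neq0$. Then $\ee_mV^{\KK_n}$ has
dimension $1$ if $V$ is generic, and $0$ otherwise.
\end{lemm}

\begin{proof}
(i) We prove the corresponding statement for smooth representations of the mirabolic group of
matrices with last row $(0,\dots,0,1)$, and for its intersection with $\mathfrak J$. Let $x\neq0$ be
a $\psi$-eigenvector. By Fourier transform, $x$ has nonzero image in the $\chi$-coinvariants of the
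last column $K^{m-1}$ for some character $\chi$. This character agrees with $\psi$ on $\OO^{m-1}$.
Such characters form a single orbit under $\KK_n\cap G_{m-1}$, which fixes $x$. So $x$ has nonzero
image in the $\psi$-coinvariants of the last column. These form a representation of the mirabolic
group of $G_{m-1}$, and we conclude by induction.

(ii) All nondegenerate characters are conjugate, so we may assume that the functional $\lambda$ is
relative to $\psi$. By the Iwasawa decomposition, $\lambda(tx)\neq0$ for some $x\in V^{\KK_n}$ and
some diagonal $t$. Then $\psi$ is trivial on $t(U_m\cap\KK_n)t^{-1}$, which forces
$t_i/t_{i+1}\in\OO$ for all $i$. Hence $tx$ is fixed by the lower triangular matrices in $\KK_n$.
Its average over $U_m(\OO)$ against $\psi^{-1}$ therefore lies in $\ee_mV^{\KK_n}$, and $\lambda$ is
nonzero on it.

The last assertion follows from the uniqueness of Whittaker models.
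\end{proof}

\begin{lemm}\label{detect}
Let $V$ be a smooth $\Lambda$-representation of $G_d$. If $\Phi_m(V)$ is torsion-free for all
$1\leq m\leq d$ and all $n$, then $V$ is torsion-free.
\end{lemm}

\begin{proof}
Suppose that $T=V[l]$ is nonzero. Its restriction to the mirabolic group is filtered by
representations induced from its derivatives (\cite[3.5]{BZ}, \cite[III.1]{Vi}). So some derivative
$(T_N)_{U_m(K),\psi}$ with $m\geq1$ is nonzero. Choose a vector of $T_N$ on which a Whittaker
functional of $G_m$ is nonzero, and choose $n$ such that $\KK_n\cap(G_m\times G_k)$ fixes it. Lemma
\ref{whittaker}(ii), applied to $(T_N)^{\KK_n\cap G_k}$, gives $\Phi_m(V)[l]=\Phi_m(T)\neq0$, a
contradiction.
\end{proof}

\subsection{Representations of $\Delta_h$ and of inertia}\label{a-blocks}

Every action of $\Delta_h$ on a finitely generated $\mathbb Z_l$-module is smooth. Indeed, for each
$r$ the set of $r$-th powers contains an open subgroup, so the action on a finite quotient is
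continuous. An open pro-$p$ subgroup which acts trivially modulo $l$ then acts trivially. A
\emph{lattice} is a free $\Lambda$-module of finite rank with a smooth action. It is
\emph{projective} if it is projective over the group ring of the quotient of $\Delta_h$ by some open
normal pro-$p$ subgroup acting trivially. This can be tested on a Sylow $l$-subgroup.

Such a quotient of $\Delta_h$, and any finite quotient of $I$, has the form $H\rtimes C$, where $H$
has order prime to $l$ and $C$ is a cyclic $l$-group. We recall the Clifford theory of such a group.
We have $\Lambda[H]=\prod_\tau\mathrm{End}(\tau)$, where the ranks of the $\tau$ are prime to $l$.
Let $c$ generate the stabilizer $C_\tau$ of $\tau$. It acts on $\mathrm{End}(\tau)$ as conjugation
by some $a$. Rescaling, we may assume that $\det a=1$, and then that $a^{|C_\tau|}=1$. The element
$a^{-1}c$ commutes with $\mathrm{End}(\tau)$. It follows that the blocks of $\Lambda[H\rtimes C]$
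are indexed by the $C$-orbits of the $\tau$, and that each is a matrix algebra over a ring
isomorphic to $\Lambda[C_\tau]$.

Call a power $\nu$ of $l$ \emph{admissible} unless $l=2$ and $\nu=1$. For admissible $\nu$, the
$l$-power roots of unity in $\Lambda[\mu_\nu]$ are exactly the elements of $\mu_\nu$. For a block of
$\Delta_h$ the order $|C_\tau|$ is admissible, because when $l=2$ the central element $-1$ lies in
$C_\tau$.

A \emph{generator} of the centre of a block is an element $\gamma$ which identifies this centre with
$\Lambda[\gamma]/(\gamma^{|C_\tau|}-1)$. For admissible $\nu$, the ideal $(\gamma^\nu-1)$ is the
intersection of the kernels of the $\Lambda$-algebra maps from the centre to $\Lambda[\mu_\nu]$. So
it does not depend on the generator.

\begin{defi}\label{d-good}
A smooth $\Lambda$-representation $M$ of $\Delta_h$ is \emph{good} if $bM/(\gamma^\nu-1)bM$ is
torsion-free for every block $b$, with generator $\gamma$, and every admissible $\nu$.
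\end{defi}

Taking $\nu$ large shows that good modules are torsion-free. The notion is invariant under
automorphisms of $\Delta_h$ and can be tested after Morita equivalence. Apart from the restriction on
$\nu$ when $l=2$, good lattices are the coflasque lattices of \cite{CS}.

\begin{lemm}\label{good}
\begin{itemize}
\item[(i)] Projective lattices are good, and so are extensions of good lattices.
\item[(ii)] If $M$ is a good lattice in a block and $\nu$ is admissible, then the kernel and the
cokernel of $\gamma^\nu-1$ on $M$ are good.
\end{itemize}
\end{lemm}

\begin{proof}
Put $\Gamma_\nu=\langle\gamma^\nu\rangle$. For a lattice $M$, the torsion of $M/(\gamma^\nu-1)M$ is
the kernel of the norm of $\Gamma_\nu$, which is $H^1(\Gamma_\nu,M)$. This gives (i).

In (ii), both modules are torsion-free and killed by $\gamma^\nu-1$. So we need only test the
admissible divisors $\nu'$ of $\nu$. For the cokernel there is nothing more to prove. For the
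kernel, inflation embeds $H^1(\Gamma_{\nu'}/\Gamma_\nu,M^{\Gamma_\nu})$ in $H^1(\Gamma_{\nu'},M)=0$.
\end{proof}

\section{The rational cohomology, after Boyer}

\subsection{The statement}

Let $\pi$ be an irreducible cuspidal $\Ql$-representation of $G_g$. We write $\St_s(\pi)$ and
$\Speh_s(\pi)$ for the generalized Steinberg and Speh representations of $G_{sg}$, and $\pi[s]_D$
for the Jacquet--Langlands transfer of $\St_s(\pi^\vee)$ to $D_{sg}^\times$. Boyer's description
involves irreducible representations $LT^i_s(\pi)$, for $0\leq i<s$, with the same cuspidal support
as $\St_s(\pi)$. We have $LT^0_s=\St_s$, which is the only generic one, and $LT^{s-1}_s=\Speh_s$.
For $0<i<s$, the representations $LT^{i-1}_s$ and $LT^i_s$ are the two constituents of a product of
unramified twists of $\St_{s-i}(\pi)$ and $\Speh_i(\pi)$.

\begin{theo}[{\cite[Thm.~2.3.5]{B1}; see also \cite[Thm.~4.1.2]{D1}}]
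For $h\geq1$ and $i\geq0$, as representations of $G_h\times D_h^\times\times W_K$,
$$\widetilde V^{h-1-i}_h\otimes\Ql\simeq\bigoplus_{h=sg,\ s>i}\ \bigoplus_\pi\
LT^i_s(\pi)\otimes\pi[s]_D\otimes\mathbb L_{s,i}(\pi).$$
Here $\pi$ runs over the irreducible cuspidal representations of $G_g$ whose central character
satisfies $\omega_\pi(\varpi)^s=1$, and $\mathbb L_{s,i}(\pi)$ is an unramified twist of the
irreducible $g$-dimensional Langlands parameter of $\pi^\vee$.
\end{theo}

\rem Other conventions for the group actions replace some of these representations by their
contragredients. This changes nothing below.

\subsection{Consequences}

Fix $n$. Let $\Sigma_h$ be the set of irreducible constituents of the restrictions to $I$ of the
parameters of $\pi^\vee$, where $\pi$ is cuspidal on $G_g$ with $g\mid h$ and $\pi^{\KK_n}\neq0$.

\begin{coro}\label{rational}
\begin{itemize}
\item[(i)] We have $L_h\otimes\Ql=\bigoplus_{\sigma\in\Sigma_h}\rho_h(\sigma)\otimes\sigma$, where
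the $\rho_h(\sigma)$ are pairwise non-isomorphic irreducible representations of $\Delta_h$. They are
the only ones which occur in $H^*_h\otimes\Ql$.
\item[(ii)] Let $d=m+k$ with $m,k\geq1$. Let $\mu(\sigma)$ be the multiplicity of $\rho_k(\sigma)$
in $\bigoplus_bH^b_k\otimes\Ql$. Then the length of $\bigoplus_i\Phi_m(V^i_d)\otimes\Ql$ as a
representation of $\Delta_d$ is $2\sum_{\sigma\in\Sigma_k\cap\Sigma_d}\mu(\sigma)$.
\item[(iii)] The eigenvalues of $z$ on $(V^i_d)_N\otimes\Ql$ are $l$-adic units.
\end{itemize}
\end{coro}

\begin{proof}
An irreducible subquotient of a product of unramified twists of $\pi$ has nonzero $\KK_n$-invariants
if and only if $\pi$ has. So in (i) and (ii) only such $\pi$ contribute.

Fix the class of $\pi$ up to unramified twist, and let $f$ be the number of unramified characters
fixing $\pi$. The class has $h/f$ members in the sum of the theorem. Both correspondences commute
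with twists. By Clifford theory, $\pi[s]_D|_{\Delta_h}$ and $\mathbb L_{s,i}(\pi)|_I$ are therefore
sums of $f$ distinct irreducible representations $\rho_a$ and $\sigma_b$. These are permuted
cyclically by $\Pi$ and by Frobenius respectively, and different classes have no constituent in
common.

(i) By Lemma \ref{whittaker}, each $\rho_a\otimes\sigma_b$ occurs $h/f$ times in
$\ee_h(\widetilde V^{h-1}_h)^{\KK_n}\otimes\Ql$. This space is the sum of $h$ translates of
$L_h\otimes\Ql$ under $\Pi$, and also of $h$ translates under Frobenius. So the matrix of
multiplicities of the $\rho_a\otimes\sigma_b$ in $L_h\otimes\Ql$ has all its row sums and column
sums equal to $1$. It is a permutation matrix, which proves (i).

(ii) Put $\Xi_s=\sum_i[LT^i_s(\pi)]$ in the Grothendieck group. Omitting unramified twists, we have
$$2\,\Xi_s=\sum_{i=0}^s[\St_{s-i}\times\Speh_i].$$
The nonzero derivatives of positive order of these factors are $\St_t^{(cg)}=\St_{t-c}$ and
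$\Speh_t^{(g)}=\Speh_{t-1}$ \cite[3.5 and 9.6]{Ze}. For $0<c<s$, the Leibniz rule shows that the
derivative of order $cg$ of the right-hand side is
$2\sum_{i=0}^{s-c}[\St_{s-c-i}\times\Speh_i]$. Unramified twists of the factors do not affect
$\KK_n$-invariants. So, for $g\mid d$, Lemma \ref{whittaker} gives
$$\dim\Phi_m(\Xi_{d/g})=
\begin{cases}2\dim\Xi_{k/g}^{\KK_n}&\text{if }g\mid k,\\0&\text{otherwise.}\end{cases}$$
The class of $\pi$ contributes
$\frac1d\cdot\frac df\cdot f\cdot g\cdot\dim\Phi_m(\Xi_{d/g})=g\dim\Phi_m(\Xi_{d/g})$ to the length
we want. In the same way, if $g\mid k$, it contributes $g\dim\Xi_{k/g}^{\KK_n}$ to
$\sum_\sigma\mu(\sigma)$. Summing over the classes with $g\mid k$ and $g\mid d$ gives (ii).

(iii) These eigenvalues are products of powers of $q^{1/2}$ and of the roots of unity
$\omega_\pi(\varpi)$.
\end{proof}

\end{document}
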